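\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\K{{\cal K}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\T{{\cal T}}
\def\U{{\cal U}}
\def\s#1{\mathbf{#1}}
\def\cl{\mathop{\mathrm{cl}}\nolimits}
\def\SOP{\mathrm{SOP}}
\def\NSOP{\mathrm{NSOP}}

\begin{document}

\title{Oriented graphs and trees in hereditary classes without $\SOP_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mutchnik proposed the following hypothesis $H(n)$: a digraph which has an infinite chain and is $\NSOP_n$ for quantifier-free formulas contains every finite digraph without directed cycles of length less than $n$. We prove $H(3)$. It follows that for every hereditary class the properties $\SOP_r$, $2<r\leq 3$, coincide. The same construction shows that they also coincide with $\SOP_2$. This extends theorems of Chernikov and Mutchnik from first-order theories to arbitrary hereditary classes, and gives witnesses to $\SOP_3$ which are conjunctions of instances of the given formulas. The proofs use finite structures only. For $n\geq 4$ we do not decide $H(n)$, but we reduce it to one explicit sequence of digraphs.
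\end{abstract}

\section{Introduction}

Many dividing lines of model theory say that some finite configurations occur while another one does not. Such a condition makes sense in any class of finite structures. One can then ask whether an implication between two dividing lines is a fact of finite combinatorics, or whether it depends on quantifiers and on the amalgamation of complete types. We study this question at the bottom of Shelah's hierarchy $\SOP_n$ \cite{Shelah} and of its real-valued refinement $\SOP_r$, introduced by Mutchnik \cite{Mut25}.

For complete first-order theories the picture was finished only recently. Chernikov answered a question of D\v zamonja and Shelah \cite{DS} as follows.

\begin{thm}[\cite{Chernikov}]\label{thm:che}
A first-order theory has $\SOP_2$ if and only if it has $\SOP_3$.
\end{thm}

The second ingredient is due to Mutchnik. Its proof relies on the equality $\NSOP_1=\NSOP_2$ \cite{Mut22} and on the theory of Kim-independence \cite{KR}. An {\em oriented graph} is a digraph without loops and without directed cycles of length~2.

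\begin{thm}[\cite{Mut26}]\label{thm:mut}
In an $\NSOP_2$ theory, a definable relation with an infinite chain contains every finite oriented graph, possibly with additional arcs.
\end{thm}

Much less is known for hereditary classes. For $n\geq 3$, Mutchnik \cite{Mut26} formulated the following hypothesis (we take its name from \cite{Bailetti}).

\begin{quote}
$H(n)$: Let $\s M$ be a digraph with an infinite chain whose finite induced subgraphs form an $\NSOP_n$ class. Then every finite digraph without directed cycles of length less than $n$ is a (not necessarily induced) subgraph of $\s M$.
\end{quote}

The hypothesis would explain why non-integer values of $r$ give no new properties $\SOP_r$. Its conclusion is known for classes defined by finitely many forbidden weak substructures \cite{Mut25,Mut26}. That proof removes short cycles from an omitted configuration until none of the finitely many constraints applies, so it gives nothing for infinitely many constraints. To our knowledge $H(n)$ has been open for every $n$. In this paper we settle the case $n=3$.

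We first review the notions involved. A {\em hereditary class} $\K$ is a class of finite structures in a relational language which is closed under isomorphisms and induced substructures. Variables and elements may be tuples. Let $\varphi(x,y)$ be a quantifier-free formula with $|x|=|y|$. We say that $\varphi$ {\em realises} a finite digraph $\s F$ if some member of $\K$ contains tuples $a_v$, $v\in F$, such that $\varphi(a_u,a_v)$ holds for every arc $u\to v$. We say that $\varphi$ {\em has chains} if it realises the transitive tournament $\s T_m$ on $\{1,\dots,m\}$ for every $m$.

For an integer $n\geq3$, the class $\K$ is $\NSOP_n$ if every quantifier-free formula which has chains realises the directed cycle of length $n$. Denote by $\s C_{p,q}$ the digraph on $\mathbb Z_p$ with arcs $i\to i+j$ for $1\leq j\leq q$. For a real $r>2$, the class $\K$ is $\NSOP_r$ if every quantifier-free formula which has chains realises all $\s C_{p,q}$ with $p/q\geq r$. The two definitions agree on integers \cite{Mut25}. (In \cite{Mut25} the properties of a class are phrased by isomorphism types of pairs of tuples. For a finite language this is equivalent, by Ramsey's theorem.)

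The class $\K$ has $\SOP_2$ if there are quantifier-free formulas $\varphi(x,y)$ and $\delta(y,y')$ with the following two properties.
\begin{enumerate}
\item[(i)] The formula $\varphi(x,y)\wedge\varphi(x,y')\wedge\delta(y,y')$ is satisfied in no member of $\K$.
\item[(ii)] For every $h$, some member of $\K$ contains tuples $a_\eta$, $\eta\in\{0,1\}^h$, and $b_\nu$, $\nu\in\{0,1\}^{\leq h}$, such that $\varphi(a_\eta,b_\nu)$ holds when $\nu$ is a prefix of $\eta$, and $\delta(b_\nu,b_{\nu'})$ holds when $\nu$ and $\nu'$ are incomparable.
\end{enumerate}
The prefix N always denotes negation. To recover the usual notions for a complete theory, name every formula by a relation symbol and let $\K$ consist of the finite substructures of models. Then $\delta$ can be taken to be $\neg\exists x\,(\varphi(x,y)\wedge\varphi(x,y'))$.

Our main result is the following.

\begin{thm}\label{thm:main}
For every hereditary class $\K$ the following statements are equivalent:
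\begin{enumerate}
\item $\K$ is $\NSOP_3$;
\item every quantifier-free formula which has chains realises every finite oriented graph;
\item $\K$ is $\NSOP_r$ for every real $r>2$;
\item $\K$ is $\NSOP_r$ for some real $r$ with $2<r\leq 3$;
\item $\K$ is $\NSOP_2$.
\end{enumerate}
In particular, $H(3)$ holds.
\end{thm}

Theorem~\ref{thm:main} implies Theorems~\ref{thm:che} and~\ref{thm:mut}, and we use neither of them. It also applies to classes which they do not reach, because an $\NSOP_3$ class need not be the class of finite substructures of any $\NSOP_3$ structure (Proposition~\ref{prop:example}).

The proof has two steps. First we translate $\NSOP_n$ into closure under helix maps. This step is known: it is implicit in the work of Shelah \cite{Shelah} and Malliaris \cite{Malliaris} and explicit in \cite{Mut25}. Then we leave the given class and work in the {\em least} closed class. There we may replace one piece of a structure while keeping the rest fixed (Lemma~\ref{lem:replace}), which lets us build helices by nesting smaller structures inside each other. Exchanging a piece over a fixed remainder is a familiar device for classes given by forbidden homomorphisms; compare the flip operation of Hubi\v cka and Ne\v set\v ril \cite{HN}.

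Section~\ref{sec:oriented} treats oriented graphs and Section~\ref{sec:trees} treats trees. In Section~\ref{sec:cons} we deduce versions for single formulas and reduce $H(n)$ to an explicit family. The hypothesis remains open for $n\geq 4$, and so does Mutchnik's question whether some non-integer $r>3$ gives a new property.

\section{Preliminaries}

Apart from the members of $\K$, the structures in Sections 2--5 are finite and have finitely many relations, all of them binary. The vertex set of $\s F$ is $F$, and it may be empty. Two vertices are {\em adjacent} if they form, in some order, a pair in some relation. A class $\G$ is {\em closed under inverse homomorphisms} if it contains every structure which has a homomorphism to a member of $\G$. Such a class contains all (not necessarily induced) substructures of its members.

Let $n\geq 3$. An {\em $n$-partition} of $\s F$ is a partition $(C,B_0,\dots,B_{n-1})$ of $F$, with empty parts allowed, such that every pair of adjacent vertices lies in $C\cup B_i\cup B_{i+1}$ for some $i$. Subscripts are taken modulo $n$. For $n=3$ every partition into four parts has this property.

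\begin{defn}
Fix an $n$-partition of $\s F$ and an integer $N\geq0$. The {\em helix} $\s F^{(N)}$ has the vertex set
$$C\cup\bigl((F\setminus C)\times\{1,\dots,N\}\bigr).$$
Let $\pi$ be the natural projection of this set to $F$. Two vertices are {\em compatible} if one of the following holds:
\begin{enumerate}
\item one of them is in $C$;
\item both are in $B_i\times\{j\}$ for some $i$ and $j$;
\item one is in $B_i\times\{j\}$ and the other is in $B_{i+1}\times\{k\}$, where $j<k$.
\end{enumerate}
A pair $(p,q)$ is in a relation of $\s F^{(N)}$ if $p$ and $q$ are compatible and $(\pi(p),\pi(q))$ is in the same relation of $\s F$.
\end{defn}

Thus $\pi:\s F^{(N)}\to\s F$ is a homomorphism. Note that the direction of a pair plays no role in compatibility.

\begin{defn}
A class $\G$ is {\em $n$-closed} if it is closed under inverse homomorphisms and contains every $\s F$ which has an $n$-partition with $\s F^{(N)}\in\G$ for all $N$. We denote by $\cl_n(\A)$ the intersection of all $n$-closed classes containing $\A$.
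\end{defn}

Clearly $\cl_n(\A)$ is $n$-closed.

Let $\K$ be a hereditary class. Fix $d$, and for each of our binary relation symbols $S$ fix a quantifier-free formula $\varphi_S(x,y)$ in the language of $\K$ with $|x|=|y|=d$. A {\em realisation} of $\s F$ is a map $f$ from $F$ to the $d$-tuples of a member of $\K$ such that $\varphi_S(f(u),f(v))$ holds whenever $(u,v)$ is in the relation $S$ of $\s F$. We include the proof of the following known fact \cite{Malliaris,Mut25}, because we shall refer to the formula which appears in it.

\begin{lem}\label{lem:closed}
If $\K$ is $\NSOP_n$, then the class of structures which have a realisation is $n$-closed.
\end{lem}

\begin{proof}
A homomorphism followed by a realisation is a realisation. Now fix an $n$-partition of $\s F$ and assume that every $\s F^{(N)}$ has a realisation. Take tuples of variables $\bar x=(x_w)_{w\in F}$ and $\bar y=(y_w)_{w\in F}$, where all $x_w$ and $y_w$ have length $d$. Let $\Phi_i(\bar x,\bar y)$ be the conjunction of instances of the formulas $\varphi_S$ which says that
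$$w\mapsto x_w\quad(w\in C\cup B_i),\qquad w\mapsto y_w\quad(w\in B_{i+1})$$
is a realisation of the structure induced by $\s F$ on $C\cup B_i\cup B_{i+1}$. Put
\begin{equation}\label{eq:Phi}
\Phi(\bar x,\bar y)=\bigwedge_{w\in C}x_w=y_w\ \wedge\ \bigwedge_{i=0}^{n-1}\Phi_i(\bar x,\bar y).
\end{equation}

Let $f$ realise $\s F^{(N)}$. For $1\leq j\leq N$ put $a^j_w=f(w)$ if $w\in C$, and $a^j_w=f(w,j)$ otherwise. For $j<k$ the vertices of $C\cup(B_i\times\{j\})\cup(B_{i+1}\times\{k\})$ are pairwise compatible, so $\Phi(\bar a^j,\bar a^k)$ holds. Hence $\Phi$ has chains.

By $\NSOP_n$, some member of $\K$ contains $\bar c^0,\dots,\bar c^{n-1}$ such that $\Phi(\bar c^i,\bar c^{i+1})$ holds for all $i$ modulo $n$. Send $w\in B_i$ to $c^i_w$, and send $w\in C$ to the common value of the $c^i_w$. This is a realisation on each set $C\cup B_i\cup B_{i+1}$, and therefore a realisation of $\s F$.
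\end{proof}

\section{Basic construction (replacing a piece)}

Let $\s F$ and $\s G$ be structures, let $U\subseteq F$, and let $g:G\to U$ be a map. We form $\s F\langle\s G,g\rangle$ from the disjoint union of $\s F-U$ and $\s G$ by joining each $x\in G$ to $F\setminus U$ in the way $g(x)$ is joined in $\s F$. That is, for $w\in F\setminus U$, the pair $(x,w)$ is in a relation if and only if $(g(x),w)$ is in that relation of $\s F$, and similarly for $(w,x)$.

The following lemma is our main tool. The structure $\s Z$ specifies which maps $g$ are allowed. It may have loops, and it need not be the structure induced by $\s F$ on $U$.

\begin{lem}\label{lem:replace}
Let $\G$ be $n$-closed and let $\A$ be closed under inverse homomorphisms. Fix a structure $\s F$, a set $U\subseteq F$ and a structure $\s Z$ with vertex set $U$. Assume that
$$\s F\langle\s G,g\rangle\in\G$$
for every $\s G\in\A$ and every homomorphism $g:\s G\to\s Z$. Then the same holds for every $\s G\in\cl_n(\A)$ and every homomorphism $g:\s G\to\s Z$.
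\end{lem}

\begin{proof}
Let $\cal H$ be the class of those $\s H$ for which $\s F\langle\s G,g\rangle\in\G$ whenever $\s G$ has a homomorphism to $\s H$ and $g:\s G\to\s Z$ is a homomorphism. This class contains $\A$ and is closed under inverse homomorphisms. It suffices to show that it is $n$-closed.

Let $\s H$ have an $n$-partition with $\s H^{(N)}\in\cal H$ for all $N$. Let $f:\s G\to\s H$ and $g:\s G\to\s Z$ be homomorphisms. The preimages of the parts under $f$ form an $n$-partition $(C,B_0,\dots,B_{n-1})$ of $\s G$. The map given by $x\mapsto f(x)$ on $C$ and by $(x,j)\mapsto(f(x),j)$ elsewhere is a homomorphism $\s G^{(N)}\to\s H^{(N)}$. Also $g\pi:\s G^{(N)}\to\s Z$ is a homomorphism. Therefore
$$\s F\langle\s G^{(N)},g\pi\rangle\in\G\quad\hbox{for every }N.$$
These structures are exactly the helices of $\s F\langle\s G,g\rangle$ for the $n$-partition
$$(C\cup(F\setminus U),B_0,\dots,B_{n-1}).$$
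Since $\G$ is $n$-closed, we get $\s F\langle\s G,g\rangle\in\G$. Thus $\s H\in\cal H$.
\end{proof}

Denote by $\T_n$ the least $n$-closed class of digraphs which contains all acyclic digraphs. Acyclic digraphs are closed under inverse homomorphisms, so Lemma~\ref{lem:replace} applies to them. When $U=\{v\}$ we write $\s F[v/\s G]$ for $\s F\langle\s G,g\rangle$. This is the usual substitution of $\s G$ for the vertex $v$.

\begin{lem}\label{lem:subst}
If $\s F,\s G\in\T_n$ and $v\in F$, then $\s F[v/\s G]\in\T_n$.
\end{lem}

\begin{proof}
Fix $m\geq1$. For a digraph $\s H$ let $\s H\circ\s T_m$ be the digraph on $H\times\{1,\dots,m\}$ in which $(x,s)\to(y,t)$ if $x\to y$, or if $x=y$ and $s<t$. Consider the class of all $\s H$ with $\s H\circ\s T_m\in\T_n$. It contains the acyclic digraphs. It is closed under inverse homomorphisms, since a homomorphism $\s H'\to\s H$ induces a homomorphism $\s H'\circ\s T_m\to\s H\circ\s T_m$. Finally, an $n$-partition of $\s H$ induces an $n$-partition of $\s H\circ\s T_m$ whose $N$-th helix is isomorphic to $\s H^{(N)}\circ\s T_m$. So the class is $n$-closed, and consequently $\s F\circ\s T_m\in\T_n$.

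An acyclic $\s G$ is a subgraph of some $\s T_m$, and then $\s F[v/\s G]$ is a subgraph of $\s F\circ\s T_m$. This proves the lemma for acyclic $\s G$. The general case follows from Lemma~\ref{lem:replace} with $\G=\T_n$ and with $\s Z$ a loop on $v$.
\end{proof}

A {\em source} is a vertex with no in-neighbour.

\begin{corollary}\label{cor:source}
If $x$ is a source of $\s F$ and $\s F-x\in\T_n$, then $\s F\in\T_n$.
\end{corollary}

\begin{proof}
The digraph $\s F$ is a subgraph of the digraph obtained from a single arc by substituting $\s F-x$ for its head.
\end{proof}

Lemma~\ref{lem:replace} also allows us to build any digraph one vertex at a time, treating the earlier vertices as if they induced an acyclic digraph. Call $\s F$ {\em nearly acyclic} if $\s F-v$ is acyclic for some vertex $v$. The {\em girth} of a digraph is the least length of a directed cycle, and it is infinite if there is none.

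\begin{lem}\label{lem:onevertex}
If $\T_n$ contains all nearly acyclic digraphs of girth at least $n$, then it contains all digraphs of girth at least $n$.
\end{lem}

\begin{proof}
Let $\s F$ be a non-empty digraph of girth at least $n$ and let $v\in F$. By induction on the number of vertices, $\s F-v\in\T_n$. Put $U=F\setminus\{v\}$ and $\s Z=\s F-v$.

Let $\s G$ be acyclic and let $g:\s G\to\s Z$ be a homomorphism. Then $\s F\langle\s G,g\rangle$ is nearly acyclic. It has a homomorphism to $\s F$, namely $g$ extended by $v\mapsto v$, so its girth is at least $n$. Hence it belongs to $\T_n$.

By Lemma~\ref{lem:replace} we have $\s F\langle\s G,g\rangle\in\T_n$ for every $\s G\in\T_n$ and every homomorphism $g:\s G\to\s Z$. The choice $\s G=\s F-v$, with $g$ the identity, gives $\s F\in\T_n$.
\end{proof}

\section{Oriented graphs}\label{sec:oriented}

We can now determine the least $3$-closed class exactly.

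\begin{thm}\label{thm:oriented}
$\T_3$ is the class of all finite oriented graphs.
\end{thm}

\begin{proof}
A loop or a directed $2$-cycle of $\s F$ lifts to $\s F^{(2)}$ for every $3$-partition. So oriented graphs form a $3$-closed class, and this class contains $\T_3$.

For the converse, by Lemma~\ref{lem:onevertex} it suffices to consider an oriented graph $\s F$ with a vertex $v$ such that $\s F-v$ is acyclic. We proceed by induction on $|F|$. The case $F=\{v\}$ is clear. Otherwise let $x$ be a source of $\s F-v$. By the induction hypothesis, $\s F-x\in\T_3$. If $x$ is a source of $\s F$, we are done by Corollary~\ref{cor:source}. So assume that $v\to x$. Then $v$ is the only in-neighbour of $x$, and $x\to v$ is not an arc.

Consider the $3$-partition
$$C=\emptyset,\qquad B_0=F\setminus\{x,v\},\qquad B_1=\{x\},\qquad B_2=\{v\}.$$
We show by induction on $N$ that $\s F^{(N)}\in\T_3$. The helix $\s F^{(0)}$ is empty. For $N\geq 1$, the helix $\s F^{(N)}$ arises from $\s F^{(N-1)}$ by adding the following vertices.
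\begin{enumerate}
\item The vertex $(x,N)$. Its neighbours lie in the sets $B_0\times\{j\}$ with $j<N$. All arcs of $\s F$ between $x$ and $B_0$ leave $x$, so $(x,N)$ is a source of $\s F^{(N)}$.
\item The vertex $(v,N)$. Its neighbours are the vertices $(x,j)$ with $j<N$. The only arc between $v$ and $x$ leaves $v$, so $(v,N)$ is a source as well.
\item The copy $B_0\times\{N\}$ of $B_0$. Its neighbours outside this copy are among the vertices $(v,j)$ with $j<N$, and it is joined to each of them as $B_0$ is joined to $v$.
\end{enumerate}
After deleting the two sources we are therefore left with a subgraph of
$$(\s F-x)\,[\,v/\s F^{(N-1)}\,].$$
This digraph is in $\T_3$ by Lemma~\ref{lem:subst}. Two applications of Corollary~\ref{cor:source} give $\s F^{(N)}\in\T_3$.

Since $\T_3$ is $3$-closed, it follows that $\s F\in\T_3$.
\end{proof}

\section{Trees}\label{sec:trees}

In this section structures have two binary relations $E$ and $D$. The {\em tree of height $h$} has vertices $a_\eta$, $\eta\in\{0,1\}^h$, and $b_\nu$, $\nu\in\{0,1\}^{\leq h}$. It satisfies $E(a_\eta,b_\nu)$ when $\nu$ is a prefix of $\eta$, and $D(b_\nu,b_{\nu'})$ when $\nu$ and $\nu'$ are incomparable. Let $\A$ be the class of structures which have a homomorphism to one of these trees, and put $\U=\cl_3(\A)$.

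Whenever we put a pair into $D$ below, we put it there in both directions. Let $\s\Delta$ be the structure on $\{x,y,z\}$ with $E(x,y)$, $E(x,z)$ and $D(y,z)$. Our aim is the following.

\begin{thm}\label{thm:trees}
$\s\Delta\in\U$.
\end{thm}

Here the piece to be replaced has two vertices. Let $\s Z$ be the structure on $\{a,b\}$ with $E=\{(a,b)\}$ and $D=\{(b,b)\}$. A {\em sorted structure} is a structure together with a homomorphism to $\s Z$. Vertices mapped to $a$ are called {\em branches}, and vertices mapped to $b$ are called {\em nodes}. Trees are sorted in the evident way, and a helix of a sorted structure is sorted through $\pi$.

For sorted structures $\s G$ and $\s H$ we define two further sorted structures:
\begin{enumerate}
\item $\s G^{\uparrow}$ arises from $\s G$ by adding a new node $w$ with $E(u,w)$ for every branch $u$ of $\s G$;
\item $\s G\oplus\s H$ arises from the disjoint union of $\s G$ and $\s H$ by adding $D(u,w)$ for every node $u$ of $\s G$ and every node $w$ of $\s H$.
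\end{enumerate}

\begin{lem}\label{lem:operations}
If $\s G,\s H\in\U$ are sorted, then $\s G^\uparrow\in\U$ and $\s G\oplus\s H\in\U$.
\end{lem}

\begin{proof}
First let $\s G,\s H\in\A$. They have homomorphisms to a common tree. We may assume that these preserve sorts: the sort of a vertex which occurs in a relation is forced, and other vertices can be mapped anywhere. Sending the new node to the root of the tree shows that $\s G^\uparrow\in\A$. Prefixing all strings in the image of $\s G$ by $0$, and all strings in the image of $\s H$ by $1$, shows that $\s G\oplus\s H\in\A$.

Both operations have the form $\s G\mapsto\s F\langle\s G,g\rangle$, where $U=\{a,b\}$ and $g$ is the sorting of $\s G$. For $\s G^\uparrow$, the structure $\s F$ has one further vertex $w$, with $E(a,w)$. For $\s G\oplus\s H$, it consists of $a$, $b$ and $\s H$, with $D(b,w)$ for all nodes $w$ of $\s H$. So Lemma~\ref{lem:replace} gives $\s G^\uparrow\in\U$ and $\s G\oplus\s H\in\U$ for all sorted $\s G\in\U$ and $\s H\in\A$. Now fix $\s G\in\U$ and apply the lemma once more, to the second summand.
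\end{proof}

For a sorted structure $\s G$ and $m\geq0$ we define a sorted structure $\s Q_m(\s G)$. It arises from $\s G$ by adding branches $x_1,\dots,x_m$, nodes $y_1,\dots,y_m,z_1,\dots,z_m$, and the following pairs:
\begin{enumerate}
\item $E(x_j,z_k)$, $D(z_j,y_k)$ and $E(x_k,y_j)$ for $1\leq j<k\leq m$;
\item $E(u,y_j)$ for every branch $u$ of $\s G$ and every $j$;
\item $D(z_j,w)$ for every node $w$ of $\s G$ and every $j$.
\end{enumerate}

\begin{lem}\label{lem:Q}
For every $m$ and every sorted $\s G\in\U$ we have $\s Q_m(\s G)\in\U$.
\end{lem}

\begin{proof}
We use induction on $m$, for all $\s G$ simultaneously. We have $\s Q_0(\s G)=\s G$. Let $m\geq1$ and put $\s F=\s Q_m(\s G)$.

Let $\s G'$ be the structure induced by $\s F$ on $G\cup\{x_m,y_m\}$. It is the sum, in the sense of $\oplus$, of $\s G^\uparrow$ (with new node $y_m$) and the single branch $x_m$. So $\s G'\in\U$ by Lemma~\ref{lem:operations}. For $j<m$ we have $E(x_m,y_j)$ and $D(z_j,y_m)$, and hence
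\begin{equation}\label{eq:Q}
\s F-z_m=\s Q_{m-1}(\s G').
\end{equation}

Consider the $3$-partition of $\s F$ given by
$$C=\emptyset,\qquad B_0=\{x_j,y_j,z_j: j<m\},\qquad B_1=G',\qquad B_2=\{z_m\}.$$
We show by induction on $N$ that $\s F^{(N)}\in\U$. The helix $\s F^{(0)}$ is empty. For $N\geq1$, the vertices of $\s F^{(N)}$ with second coordinate at least $2$ induce a copy $\s Y$ of $\s F^{(N-1)}$. The other vertices form three sets with no adjacencies between them. These sets are attached to $\s Y$ as follows.
\begin{enumerate}
\item The node $(z_m,1)$ is adjacent only to copies of $x_1,\dots,x_{m-1}$. So it is joined only by $E$, and only to branches of $\s Y$.
\item The copy $B_1\times\{1\}$ of $\s G'$ is adjacent in $\s Y$ only to copies of $z_m$. So it is joined to $\s Y$ only by pairs of nodes in $D$.
\item The set $B_0\times\{1\}$ is adjacent in $\s Y$ only to copies of vertices of $\s G'$. By (\ref{eq:Q}), these adjacencies have the form $E(u,(y_j,1))$ with $u$ a branch, or $D((z_j,1),w)$ with $w$ a node.
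\end{enumerate}
It follows that $\s F^{(N)}$ is a substructure of
$$\s Q_{m-1}\bigl(\s G'\oplus\s Y^\uparrow\bigr).$$
Here $(z_m,1)$ is the new node of $\s Y^\uparrow$, the set $B_1\times\{1\}$ is the summand $\s G'$, and $B_0\times\{1\}$ is the set of vertices added by $\s Q_{m-1}$. We have $\s Y\in\U$ by the induction on $N$, so $\s G'\oplus\s Y^\uparrow\in\U$ by Lemma~\ref{lem:operations}. By the induction on $m$ the displayed structure is in $\U$, and so is $\s F^{(N)}$.

Since $\U$ is $3$-closed, $\s F\in\U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take the $3$-partition of $\s\Delta$ with $C=\emptyset$, $B_0=\{x\}$, $B_1=\{z\}$ and $B_2=\{y\}$. Its helix $\s\Delta^{(N)}$ is $\s Q_N(\emptyset)$, which is in $\U$ by Lemma~\ref{lem:Q}.
\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$1\Rightarrow2$. Let $\varphi$ have chains. The digraphs realised by $\varphi$ include all acyclic digraphs, and they form a $3$-closed class by Lemma~\ref{lem:closed}. By Theorem~\ref{thm:oriented} they include all oriented graphs.

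$2\Rightarrow3\Rightarrow4\Rightarrow1$. The digraph $\s C_{p,q}$ is oriented when $p/q>2$, and $\s C_{3,1}$ is the directed triangle.

$1\Rightarrow5$. Suppose that $\K$ is $\NSOP_3$ and that $\varphi,\delta$ satisfy (ii). Let each vertex stand for a tuple $xy$, and put
$$\varphi_E(xy,x'y')=\varphi(x,y'),\qquad\varphi_D(xy,x'y')=\delta(y,y').$$
By (ii) every tree has a realisation, the unused half of each tuple being chosen arbitrarily. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:trees}, $\s\Delta$ has a realisation. Thus (i) fails.

$5\Rightarrow1$. This is the usual argument with intervals (see \cite{DS} for the implication and \cite{Bailetti} for this form of it). Suppose that $\psi$ has chains and does not realise the directed triangle. Put
$$\varphi(x,y_0y_1)=\psi(y_0,x)\wedge\psi(x,y_1),\qquad
\delta(y_0y_1,y_0'y_1')=\psi(y_1,y_0')\vee\psi(y_1',y_0).$$
A failure of (i) would give a directed triangle on $x,y_1,y_0'$ or on $x,y_1',y_0$. For (ii), number the strings $\eta\in\{0,1\}^h$ lexicographically by $i(\eta)\in\{0,\dots,2^h-1\}$, and take a $\psi$-chain $c_0,\dots,c_{3\cdot2^h-1}$. Put $a_\eta=c_{3i(\eta)+1}$ and $b_\nu=c_{3k}c_{3l+2}$, where $k$ and $l$ are the least and the greatest number of a string extending $\nu$.

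Finally we derive $H(3)$. Let $\s M$ be as in the hypothesis, and apply statement 2 to the formula ``$x\to y$ and $x\neq y$''. Every finite tournament is realised, necessarily by distinct vertices, and every oriented graph is a subgraph of a tournament.
\end{proof}

\section{Special cases and longer cycles}\label{sec:cons}

\subsection{Single formulas}

The property $\NSOP_3$ was used only for the formulas (\ref{eq:Phi}). So we know where to look for a witness to $\SOP_3$, even in a first-order theory. By an {\em instance} of a formula we mean the result of substituting variables for its free variables.

\begin{corollary}
Let $T$ be a complete first-order theory.
\begin{enumerate}
\item If $\varphi(x,y)$ has an infinite chain and fails to realise some finite oriented graph, then $\SOP_3$ is witnessed by a conjunction of equalities and instances of $\varphi$.
\item If $\varphi(x,y)$ has $\SOP_2$, then $\SOP_3$ is witnessed by a conjunction of equalities, instances of $\varphi$, and instances of $\neg\exists x\,(\varphi(x,y)\wedge\varphi(x,y'))$.
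\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that no such conjunction witnesses $\SOP_3$. By compactness, every formula (\ref{eq:Phi}) built from the given formulas which has chains then realises the directed triangle. So the conclusion of Lemma~\ref{lem:closed} holds for $n=3$. The proofs of $1\Rightarrow2$ and $1\Rightarrow5$ above now give a contradiction.
\end{proof}

The next example shows that Theorem~\ref{thm:main} cannot be obtained by applying Theorems~\ref{thm:che} and~\ref{thm:mut} to a structure whose finite substructures are those of $\K$.

\begin{prop}\label{prop:example}
Let $\K$ be the class of finite acyclic digraphs whose underlying graph has no $4$-cycle. Then $\K$ is $\NSOP_3$. On the other hand, if $\K$ is the class of finite substructures of $\s M$, then the theory of $\s M$ has $\SOP_n$ for every $n\geq3$.
\end{prop}

\begin{proof}
Let a quantifier-free formula $\varphi$ have chains. By Ramsey's theorem it has a chain $a_1,\dots,a_4$ in which all pairs $a_ja_k$, $j<k$, have the same isomorphism type. An element which occurs in two of these tuples occurs in all of them, in the same positions. Call the other elements {\em private}. An arc between private elements of two different tuples would give a $4$-cycle alternating between $a_1,a_2$ and $a_3,a_4$. So there is no such arc, and $a_3a_1$ has the same type as $a_1a_3$. Thus $a_1,a_2,a_3$ realise the directed triangle.

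The class $\K$ contains every transitive tournament with all arcs subdivided once. So in $\s M$ the formula $\exists w\,(x\to w\wedge w\to y)$ has arbitrarily long chains. It has no directed cycle, because $\s M$ is acyclic.
\end{proof}

\subsection{The hypothesis $H(n)$ for $n\geq 4$}

Let $\s W_{n,k}$ be the digraph with a vertex $v$ and vertices $(j,l)$, where $1\leq j\leq k$ and $1\leq l\leq n-1$. Its arcs are
$$v\to(j,1),\qquad (j,n-1)\to v,\qquad (j,l)\to(j',l')\ \hbox{ for }j<j',\ l'\leq l+1.$$

\begin{prop}
The class $\T_n$ contains all digraphs of girth at least $n$ if and only if it contains $\s W_{n,k}$ for every $k$. In this case $H(n)$ holds.
\end{prop}

\begin{proof}
A directed cycle of $\s W_{n,k}$ passes through $v$, and it needs at least $n-2$ further arcs to get from second coordinate $1$ to second coordinate $n-1$. So $\s W_{n,k}$ has girth at least $n$, which gives one direction.

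Conversely, let $\s F$ have girth at least $n$, and let $\s F-v$ be acyclic. List its vertices as $u_1,\dots,u_k$ so that all arcs of $\s F-v$ go forward. Let $l_j$ be the minimum of $n-1$ and the directed distance from $v$ to $u_j$. If $v\to u_j$ then $l_j=1$. If $u_j\to v$ then $l_j=n-1$, by the girth assumption. If $u_j\to u_{j'}$ then $j<j'$ and $l_{j'}\leq l_j+1$. So $v\mapsto v$, $u_j\mapsto(j,l_j)$ is a homomorphism $\s F\to\s W_{n,k}$, and Lemma~\ref{lem:onevertex} applies.

For the last statement, use Lemma~\ref{lem:closed} with two relations, one for ``$x\to y$'' and one for ``$x\neq y$''. Call a digraph $\s F$ {\em good} if every digraph with a homomorphism to $\s F$ has an injective realisation. Acyclic digraphs are good. Suppose that all helices of $\s F$ are good and that $\s G\to\s F$. Then all helices of $\s G$, for the pulled-back partition, have injective realisations. For $n=3$ the conclusion is Theorem~\ref{thm:main}, so let $n\geq4$. Replace each vertex of $\s G$ by $|G|$ independent twins, and join the twins of each vertex by the relation $\neq$. The helices of this structure have realisations for the same reason, so the structure itself has one. Each vertex of $\s G$ now has $|G|$ distinct possible images, and we can choose distinct representatives greedily. Hence the good digraphs form an $n$-closed class, which therefore contains $\T_n$.
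\end{proof}

For $n=3$ we could remove a first vertex $x$ of $\s F-v$, because $\{x\}$, $\{v\}$ and the remaining vertices always form a $3$-partition. For $n\geq4$ the same argument needs $n-2$ layers between $v$ and the remaining vertices, only the last of which is adjacent to those vertices. The digraphs $\s W_{n,k}$ do not in general have such layers, and we do not know whether they all belong to $\T_n$.

\end{document}
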